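# Position and width of Feshbach resonances dressed by inter-channel coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far the position and the width of a Feshbach resonance can be tuned by coupling atomic states of different scattering channels. In the zero-range model, we count the dressed resonances for any number of internal states. We solve the dressed orbital Feshbach resonance in elementary functions, including photon recoil, magnetic field and all interaction channels. We then show that recoil-free Raman dressing can only narrow this resonance, and obtain the sharp bound on its effective range. With recoil, every remaining real value of the effective range becomes accessible. For $^{173}$Yb, the effective range passes through zero at an optical momentum transfer.

*Introduction.*—A Feshbach resonance (FR) is characterized by its position and its width [1]. The position fixes where the scattering length $a$ diverges. The width is measured by $R^*=-r_e/2$, where $r_e$ is the effective range on resonance, and a large $R^*$ means a narrow resonance. Both can be controlled by dressing molecular states of the closed channel [2].

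Deng, Zhang and Yi proposed to couple the *atomic* states of the open and closed channels instead [3]. Their platform is the orbital Feshbach resonance (OFR) of alkaline-earth-like atoms [4,5], which is narrow [6]. They derived $a$ for recoil-free Raman coupling and located the resonance numerically for a clock laser, keeping two of the four interaction channels. Han and Deng treated a recoil-free Raman variant, including all four channels at zero field [7]. For recoil-free Rabi coupling of one collision partner, the scattering length and the induced range are known analytically [8,9]. Recoil has been studied for a single interaction channel [10–12], and through a secular equation with momentum integrals for the three channels of spin-1/2 bosons [13]. To our knowledge, the coupled-channel problem with recoil has not been solved in closed form, and the limits on the width are unknown.

In this work we obtain four results.

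1. The exact number of resonances met as an arbitrary dressing is scaled up.
2. An elementary solution of the Raman and clock-laser schemes with recoil, at any coupling strength and magnetic field.
3. Lower bounds on $R^*$ for every recoil-free dressing, with a sharp bound for Raman dressing of the OFR.
4. A scheme with recoil that reaches every $R^*$ below this sharp bound.

Thus the threshold shifts emphasized in Ref. [3] suffice to move the OFR, while broadening it by Raman coupling requires momentum transfer. We first treat a general multichannel model.

*Model.*—We set $\hbar=m=1$. Consider two atoms with finitely many internal pair states, dressed by lasers that transfer momentum along $x$. After the usual spin-dependent boost, the relative motion at fixed total momentum is governed by

$$
H=\mathbf k^2+pV+W+4\pi A\,\delta(\mathbf r)\,\partial_r(r\,\cdot),\qquad p=k_x. \tag{1}
$$

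The Hermitian matrices $V$, $W$ and $A$ contain the recoil, the couplings and detunings, and the scattering lengths, respectively. Define

$$
L(p)=p^2+pV+W-E,\qquad \mathcal I[f]=\lim_{\Lambda\to\infty}\int_{-\Lambda}^{\Lambda}\frac{dp}{2\pi}\,f(p).
$$

With the renormalization used in Ref. [3], the $T$ matrix is $4\pi M^{-1}$, where $M=A^{-1}-K$ and

$$
K=4\pi\!\int\!\frac{d^3k}{(2\pi)^3}\left[\frac1{\mathbf k^2}-\frac1{k_\perp^2+L(p)}\right]=\mathcal I\!\left[\ln\frac{L(p)}{p^2}\right]. \tag{2}
$$

The last step is the integral over $\mathbf k_\perp$. Bound states solve $\det(1-AK)=0$, which also covers singular $A$. We will often use

$$
\mathcal I\big[\ln(|p-z|^2/p^2)\big]=|\mathrm{Im}\,z|. \tag{3}
$$

Below the threshold $E_{\rm th}$ we have $\partial_EK=-\mathcal I[L^{-1}]<0$, and $K=\sqrt{-E}+O(|E|^{-1/2})$ as $E\to-\infty$. The number of bound states therefore equals the number of positive eigenvalues of $M_{\rm th}=M(E_{\rm th})$. This is the Birman–Schwinger principle.

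Suppose the lowest band has a single minimum $E_{\rm th}+\eta(p-p_0)^2$, with internal state $|o\rangle$, and write $E=E_{\rm th}-\kappa^2$. Evaluating $\mathcal I[L^{-1}]$ by residues, only the pole near $p_0+i\kappa/\sqrt\eta$ gives a term singular in $\kappa$. Hence

$$
K=K_{\rm th}+\kappa\,\eta^{-1/2}|o\rangle\langle o|+\kappa^2K_2+O(\kappa^3). \tag{4}
$$

Above threshold, $\kappa=-ik$ and the total phase shift is $\delta=-\arg\det M$. We define $a$ and $r_e$ by $k\cot\delta=-1/a+r_ek^2/2+\cdots$.

If $\det M=D_0+D_1\kappa+D_2\kappa^2+\cdots$, then $a=-D_1/D_0$, and $R^*=D_2/D_1$ when $D_0=0$. The linear term in Eq. (4) has rank one, so it does not contribute to $D_2$. This gives

$$
a=\frac{\langle o|M_{\rm th}^{-1}|o\rangle}{\sqrt\eta},\qquad 
R^*=\sqrt\eta\,\frac{\langle\psi|K_2|\psi\rangle}{|\langle o|\psi\rangle|^2}. \tag{5}
$$

The second formula holds at an $s$-wave resonance, where $M_{\rm th}$ has a simple null vector $\psi$ with $\langle o|\psi\rangle\neq0$. Nearby, the binding energy $\kappa^2$ obeys $\kappa+R^*\kappa^2\simeq1/a$.

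*Number of resonances.*—Start from any dressing for which $P=L_{\rm th}(p_0)\ge0$ has a one-dimensional kernel, spanned by $|o\rangle$. Consider the ray $W\to W+sP$ with $s\ge0$. It magnifies all dressed level spacings at the band minimum, and is again a one-body dressing.

Along the ray, $E_{\rm th}$, $p_0$ and $|o\rangle$ stay fixed. Moreover $\langle o|L_{\rm th}|o\rangle=(p-p_0)^2$, since it is a nonnegative monic quadratic that vanishes at $p_0$. For $s>0$ the minimum is therefore unique, and second-order perturbation theory gives $\eta(s)=[s+\eta(0)]/(1+s)>0$.

Assume $\langle o|A^{-1}|o\rangle>0$, which holds whenever all scattering lengths are positive. Jensen's inequality and Eq. (3) give $\langle o|K_{\rm th}|o\rangle\le0$. Hence $\langle o|M_{\rm th}|o\rangle>0$, and at least one bound state survives for all $s$.

Differentiating the matrix logarithm gives

$$
\frac{dK_{\rm th}}{ds}=\mathcal I\left[\int_0^\infty\! dt\,(L_{\rm th}+t)^{-1}P\,(L_{\rm th}+t)^{-1}\right]\ge0. \tag{6}
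$$

If its expectation value vanishes in a state $\psi$, the large-$t$ behavior forces $P\psi=0$, so $\psi\propto|o\rangle$. Since $|o\rangle$ is never a null vector of $M_{\rm th}$, every eigenvalue of $M_{\rm th}$ that reaches zero crosses it with negative slope.

Finally, take a unit vector $v\perp|o\rangle$. For almost every $p$, $\langle v|\ln L_{\rm th}|v\rangle$ increases to infinity with $s$. By monotone convergence so does $\langle v|K_{\rm th}|v\rangle$, and by Dini's theorem this is uniform in $v$. At large $s$, $M_{\rm th}$ is thus negative on the complement of $|o\rangle$, and exactly one bound state remains.

**Result 1.** *If there are $N$ bound states at $s=0$, no new one appears along the ray, and exactly $N-1$ reach the threshold, counted with multiplicity.*

A crossing is a pole of $a$ when $\langle o|\psi\rangle\ne0$. By Eqs. (5) and (6), $\sqrt\eta\,a$ is nondecreasing between its poles.

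*Implementation.*—The OFR involves the clock states $g={}^1S_0$ and $e={}^3P_0$. A $ge$ pair has scattering length $a_+$ if its nuclear spins are antisymmetric, and $a_-$ if they are symmetric. The other pairs have $a_{gg}$ and $a_{ee}$. For $^{173}$Yb we use

$$
(a_+,a_-,a_{gg},a_{ee})=(1900,\ 219.5,\ 199.4,\ 306.2)\,a_0,
$$

with $a_0$ the Bohr radius [3,5,14], and neglect inelastic loss.

In the Rabi scheme of Ref. [3], the clock laser couples $g$ to $e$, and the nuclear spin labels the two atoms. In the Raman scheme, two nuclear-spin states are coupled, and the orbital labels the atoms. Let $\tau^{(i)}$ be Pauli matrices on the two coupled levels of atom $i$. We take couplings of equal magnitude $\Omega$ and equal momentum transfer $2\lambda$, tuned midway between the transition frequencies of the two atoms. The threshold then lies at zero total momentum, where

$$
pV+W=(\lambda p+\Delta)(\tau^{(1)}_z-\tau^{(2)}_z)+\Omega(\tau^{(1)}_x+\tau^{(2)}_x). \tag{7}
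$$

Here $4\Delta\ge0$ is the differential Zeeman shift, proportional to the magnetic field $B$.

Denoting the coupled levels by $\pm$, we use the basis

$$
|T\rangle,|S\rangle=\frac{|{+-}\rangle\pm|{-+}\rangle}{\sqrt2},\qquad |X\rangle,|Y\rangle=\frac{|{++}\rangle\pm|{--}\rangle}{\sqrt2}.
$$

Couplings of opposite sign are brought to the form (7) by conjugating with $\tau_z^{(2)}$, which exchanges $T$ and $S$. The eigenvalues of $A$ are then as follows.

| Scheme | Relative sign | $T$ | $S$ | $++,\ --$ |
|---|---|---|---|---|
| Rabi | equal | $a_+$ | $a_-$ | $a_{gg},\ a_{ee}$ |
| Rabi | opposite | $a_-$ | $a_+$ | $a_{gg},\ a_{ee}$ |
| Raman | equal | $a_-$ | $a_+$ | $a_-,\ a_-$ |
| Raman | opposite | $a_+$ | $a_-$ | $a_-,\ a_-$ |

Reference [3] assigns $a_+$ to $T$ and $a_-$ to $S$, and sets the last column to zero.

*Exact solution with recoil.*—Put $\gamma^2=-E$, $u=\lambda p+\Delta$ and $\varepsilon=\sqrt{u^2+\Omega^2}$. The matrix (7) equals $2\varepsilon(|T\rangle\langle n|+|n\rangle\langle T|)$, with $|n\rangle=(u|S\rangle+\Omega|X\rangle)/\varepsilon$. Equation (2) becomes

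$$
K=\gamma+\mathcal I\big[\mu\,(|T\rangle\langle T|+|n\rangle\langle n|)+\nu\,(|T\rangle\langle n|+|n\rangle\langle T|)\big], \tag{8}
$$

where

$$
\mu=\tfrac12\ln\frac{F}{(p^2+\gamma^2)^2}<0,\qquad 
\nu=\tfrac12\ln\frac{p^2+\gamma^2+2\varepsilon}{p^2+\gamma^2-2\varepsilon},\qquad 
F=(p^2+\gamma^2)^2-4\varepsilon^2 .
$$

The key step is to trade the energy for a variable $\sigma>0$:

$$
\gamma^2=\rho^2+\frac{\Delta^2}{\sigma^2}+\frac{\Omega^2}{\rho^2},\qquad \rho^2=\sigma^2+\lambda^2. \tag{9}
$$

Multiplying out shows that $F=|q(p)|^2$ for real $p$, with

$$
q(p)=p^2+2i\sigma p+\gamma^2-2\rho^2-2i\lambda\Delta/\sigma. \tag{10}
$$

This polynomial has a real zero exactly when $\Delta^2/\sigma^4+\Omega^2/\rho^4=1$. Call the solution $\sigma_{\rm th}$, and set $\sigma_{\rm th}=0$ if $\Delta=0$ and $\Omega\le\lambda^2$.

For $\sigma>\sigma_{\rm th}$, $\gamma^2$ increases with $\sigma$ and covers all energies below threshold. At large $\sigma$ both zeros of $q$ are near $-i\sigma$, so by continuity they stay in the lower half-plane. Their sum is $-2i\sigma$, and Eq. (3) gives

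$$
K_{TT}=\tfrac12\mathcal I[\ln(F/p^4)]=\sigma.
$$

Next, $\partial\nu/\partial\gamma^2=-2\varepsilon/F$. Comparing with the derivatives of $K_{TT}$ and using Eq. (9), we find

$$
\begin{aligned}
\frac{\partial K_{TS}}{\partial\gamma^2}&=-2\,\mathcal I\Big[\frac uF\Big]=\frac12\frac{\partial\sigma}{\partial\Delta}=-\frac{\Delta}{\sigma^2}\frac{\partial\sigma}{\partial\gamma^2},\\
\frac{\partial K_{TX}}{\partial\gamma^2}&=-2\,\mathcal I\Big[\frac\Omega F\Big]=\frac12\frac{\partial\sigma}{\partial\Omega}=-\frac{\Omega}{\rho^2}\frac{\partial\sigma}{\partial\gamma^2}.
\end{aligned}
$$

Both elements vanish as $\sigma\to\infty$, so these equations integrate directly.

For the remaining elements, Eq. (8) gives $K_{XX}-iK_{SX}=\gamma+\mathcal I[\mu\,\Omega/(\Omega+iu)]$. Here $\mu=\mathrm{Re}\,\Phi$, where $\Phi=\ln[q/(p+i\gamma)^2]$ is analytic in the upper half-plane and decays as $1/p$. We close the contour above for $\Phi$ and below for its conjugate. Only the pole $p_*=i(\Omega+i\Delta)/\lambda$ contributes, and it yields $(\Omega/2\lambda)\Phi(p_*)$. Substitution in Eq. (10) gives a perfect square,

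$$
q(p_*)=-\lambda^{-2}\big(\lambda\rho+\Omega\sigma/\rho+i\Delta\rho/\sigma\big)^2 .
$$

**Result 2.** *At every energy below threshold, the nonzero elements of the real symmetric matrix $K$ are*

$$
\begin{aligned}
&K_{TT}=\sigma,\qquad K_{TS}=\frac\Delta\sigma,\qquad K_{TX}=\frac\Omega\lambda\arctan\frac\lambda\sigma,\\
&K_{XX}-iK_{SX}=\gamma+\frac\Omega\lambda\ln\frac{\lambda\rho+\Omega\sigma/\rho+i\Delta\rho/\sigma}{\lambda\gamma+\Omega+i\Delta},\\
&K_{SS}=\sigma+\gamma-K_{XX},\qquad K_{YY}=\gamma .
\end{aligned} \tag{11}
$$

The logarithm is the principal one, because its numerator and denominator have positive real parts and their ratio tends to 1 as $\sigma\to\infty$. The cases $\lambda=0$ and $\sigma=0$ are understood as limits. Since $\mu<0$, both $K_{XX}$ and $K_{SS}$ lie between $\sigma$ and $\gamma$.

At threshold it is convenient to use $\sigma$ and an angle $\phi\in[0,\pi/2]$ as control parameters:

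$$
\Delta=\sigma^2\cos\phi,\qquad \Omega=\rho^2\sin\phi,\qquad \gamma^2=2\sigma^2+\lambda^2(1+\sin^2\phi). \tag{12}
$$

The band minimum is then at $p_0=\lambda\cos\phi$, with

$$
\eta=1-\frac{\lambda^2\sin^2\phi}{\rho^2},\qquad |o\rangle=\frac{|T\rangle-\cos\phi\,|S\rangle-\sin\phi\,|X\rangle}{\sqrt2}.
$$

Equations (5), (11) and (12) give $a$ in closed form for all four schemes. Lines of constant $\phi$ are the rays of Result 1, with $s=\sigma^2/\lambda^2$.

*Dressed resonance in the Rabi scheme.*—For the two-channel interaction of Ref. [3], the resonance curve in the $\Omega$–$B$ plane is

$$
(1-a_+\sigma)(1-a_-K_{SS})-a_+a_-\sigma^2\cos^2\phi=0. \tag{13}
$$

As $\lambda\to0$, the left side reduces to the denominator of their Eq. (4).

For the clock laser, $\lambda=k_0/2$ with $k_0=2\pi/(578\,\mathrm{nm})$, so $\lambda a_+=0.5465$. At $B=0$ our laser tuning coincides with theirs. Equation (13) then places the resonance at

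$$
\Omega=\frac{\hbar^2}{ma_+^2}+\frac{E_0}2\approx2.17E_0,\qquad E_0=\frac{\hbar^2k_0^2}{2m}.
$$

The $gg$ and $ee$ interactions change this appreciably. With $b_\pm=(a_{gg}^{-1}\pm a_{ee}^{-1})/2$, the zero-field condition for equal signs becomes

$$
\frac1{a_+}-\sigma=\frac{K_{TX}^2}{b_+-K_{XX}-b_-^2/(b_+-\gamma)}. \tag{14}
$$

Its lowest root is $\sigma a_+\approx0.829$, or $\Omega\approx1.65E_0$, a reduction of 24%.

The relative sign matters even more. For $\pi$-polarized light on the commonly used states $m_F=\pm5/2$, the two couplings have opposite signs [14]. The shallow dimer then belongs to $S$, which decouples in $M$ at $B=0$. It reaches threshold when $K_{SS}=1/a_+$, that is, at $\sigma a_+\approx0.608$ and $\Omega\approx1.12E_0$.

The lowest band has $S$ amplitude $-\lambda p/(\sqrt2\,\varepsilon)$, which is odd in $p$. This resonance is therefore $p$-wave, by the mechanism of Ref. [10], and is not the $s$-wave resonance found for equal signs.

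We can also count all the resonances. At $\sigma=0$, Eq. (11) gives $K_{TT}=K_{TS}=K_{SX}=0$ and $K_{TX}\le\pi\lambda/2$, while the other diagonal elements are at most $\sqrt2\lambda$. For either sign, $M_{\rm th}$ is therefore positive definite if

$$
\sqrt2\,\lambda a_+<1,\qquad \tfrac14\pi^2\lambda^2a_+<a_{ee}^{-1}-\sqrt2\,\lambda .
$$

Both conditions hold for $^{173}$Yb, so $N=4$. By Result 1, every ray contains exactly three threshold crossings. The last two involve deep dimers, since they require $\|K_{\rm th}\|\ge1/a_{ee}$.

*Resonance width without recoil.*—Now let $V=0$, with any number of levels and a nondegenerate lowest $s$-wave channel. Then $K=\sqrt{W-E}$ and $\eta=1$. Normalize the null vector as $\psi=|o\rangle+\psi_c$, with $\psi_c\perp|o\rangle$. Equation (5) reads

$$
R^*=\tfrac12\langle\psi_c|K_{\rm th}^{-1}|\psi_c\rangle . \tag{15}
$$

This is nonnegative, as Wigner's causality bound requires [15]. We now show that it cannot be small.

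Let $A>0$ have smallest eigenvalue $a_{\min}=1/\beta$, and define

$$
b=\langle o|A^{-1}|o\rangle,\qquad x=\|\psi_c\|^2,\qquad z=\langle\psi_c|K_{\rm th}|\psi_c\rangle.
$$

The Cauchy–Schwarz inequality gives $R^*\ge x^2/2z$. From $A^{-1}\psi=K_{\rm th}\psi_c$ we get

$$
\langle o|A^{-1}|\psi_c\rangle=-b,\qquad \langle\psi_c|A^{-1}|\psi_c\rangle=z+b.
$$

Since $\beta-A^{-1}\ge0$, it follows that $b^2\le(\beta-b)(\beta x-z-b)$. Equivalently, $\beta x\ge z+b\beta/(\beta-b)$. Squaring and using $(z+z')^2\ge4zz'$, we obtain

$$
R^*\ge\frac{2b}{\beta(\beta-b)} . \tag{16}
$$

For the OFR, the one-body nature of the dressing constrains $b$. The state $|o\rangle$ is the Slater determinant of two dressed states, with orbital components $(f_g,f_e)$ and $(h_g,h_e)$. Its $ge$ amplitude is $f_g\otimes h_e-h_g\otimes f_e$. Let $\Pi$ project on the $a_+$ channels. Antisymmetrizing a product vector reduces its norm by at least $\sqrt2$, so

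$$
\|\Pi|o\rangle\|\le\frac{\|f_g\|\|h_e\|+\|h_g\|\|f_e\|}{\sqrt2}\le\frac1{\sqrt2}. \tag{17}
$$

For $^{173}$Yb this gives $b\ge(a_+^{-1}+a_{ee}^{-1})/2$. Hence $R^*\ge242a_0$ for any recoil-free dressing of its twelve clock sublevels, however strong.

For Raman dressing we can find the optimal bound. Allow arbitrary couplings among the nuclear spins within each orbital, so that $A^{-1}=a_-^{-1}-(a_-^{-1}-a_+^{-1})\Pi$. Assume that the eigenvalues $\kappa_j$ of $K_{\rm th}$ are below $1/a_-$. This means that all level splittings are below $\hbar^2/ma_-^2$, which is $h\times0.43$ MHz for $^{173}$Yb.

The resonance condition gives $\psi\propto(1-a_-K_{\rm th})^{-1}\chi$, where $\chi=\Pi\psi/\|\Pi\psi\|$. Let $w_j$ be the weight of $\chi$ in channel $j$, and put $y_j=a_-\kappa_j/(1-a_-\kappa_j)$. Projecting the resonance condition on $\chi$, and using Eq. (15), we find

$$
\sum_{j\ne o}w_jy_j=\bar y\equiv\frac{a_-}{a_+-a_-},\qquad 
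R^*=\frac{a_-}{2w_o}\sum_{j\ne o}w_j\frac{(1+y_j)^3}{y_j}. \tag{18}
$$

The function $(1+y)^3/y$ is convex for $y>0$. With $C=1-w_o$, Jensen's inequality gives

$$
R^*\ge(a_+-a_-)\,\frac{(C+\bar y)^3}{2C(1-C)}. \tag{19}
$$

By Eq. (17), $C\ge1/2$, and in this range the right side increases with $C$.

**Result 3.** *For recoil-free Raman dressing of any number of nuclear-spin states, with splittings below $\hbar^2/ma_-^2$, every $s$-wave resonance obeys*

$$
R^*\ge R_0\equiv\frac{(a_++a_-)^3}{4(a_+-a_-)^2}. \tag{20}
$$

*Every value in $[R_0,\infty)$ is attained.*

To verify the last statement, take the equal-sign Raman scheme at $\lambda=0$, where $\chi=|S\rangle$. The channels with $\kappa_j=0,\sqrt2\sigma,2\sigma$ have weights $\frac12\cos^2\phi,\ \sin^2\phi,\ \frac12\cos^2\phi$. For each $\phi<\pi/2$, the first of Eqs. (18) has a unique root with $2\sigma<1/a_-$, which is continuous in $\phi$. At $\phi=0$ this is the undressed OFR, and $R^*=R_0$. As $\phi\to\pi/2$, $C\to1$ and Eq. (19) forces $R^*\to\infty$.

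For $^{173}$Yb, $R_0\approx843a_0$. No recoil-free Raman scheme in this regime is broader than the undressed resonance.

*Resonance width with recoil.*—Consider the opposite-sign Raman scheme at $B=0$, where the angle between the beams controls $\lambda$. We assume $a_+>(1+\sqrt2)a_-$, which $^{173}$Yb satisfies. At threshold, write

$$
\Omega=\rho^2,\qquad \lambda=\rho\sin\theta,\qquad \sigma=\rho\cos\theta,\qquad \gamma=\sqrt2\rho ,
$$

with $0\le\theta\le\pi/2$. The states $S$ and $Y$ decouple, and Eq. (11) gives

$$
\frac{K_{TT}}\rho=\cos\theta,\qquad 
\frac{K_{TX}}\rho=\frac\theta{\sin\theta},\qquad 
\frac{K_{XX}}\rho=\sqrt2-\frac1{\sin\theta}\ln\frac{1+\sqrt2\sin\theta}{\cos\theta+\sin\theta}. \tag{21}
$$

The first resonance occurs when $1/\rho$ is the largest eigenvalue of $A^{1/2}(K_{\rm th}/\rho)A^{1/2}$ on the $T,X$ block. This defines a continuous function $\rho(\theta)>0$. The block has nonnegative entries, so the null vector is $\psi=|T\rangle+\xi|X\rangle$ with $\xi>0$, and

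$$
a_+^{-1}=\sigma+\xi K_{TX},\qquad a_-^{-1}=K_{XX}+K_{TX}/\xi . \tag{22}
$$

We check that this is an $s$-wave resonance for every $\theta<\pi/2$.

First, Eq. (22) implies $\rho^2\le K_{TX}^2\le1/(a_+a_-)$. Hence $K_{SS}\le K_{YY}=\sqrt2\rho<1/a_-$, and the null vector is simple.

Second, $\xi<1$ on the whole closed interval. Otherwise Eq. (22) would give $\rho\le K_{TX}\le1/a_+$, and then $1/a_-\le(1+\sqrt2)/a_+$, contrary to our assumption. Thus $\langle o|\psi\rangle=(1-\xi)/\sqrt2$ never vanishes.

To find $K_2$, we lower the energy at fixed $\Omega$ and $\lambda$. For $\Delta=0$, Eq. (9) gives $\kappa=\rho-\Omega/\rho$. Therefore $\sigma$ changes by $\sigma_1\kappa+\sigma_2\kappa^2+\cdots$, with

$$
\sigma_1=\frac1{2\cos\theta},\qquad \sigma_2=\frac{\cos2\theta}{8\rho\cos^3\theta},
$$

and $\gamma$ changes by $\kappa^2/2\gamma$. Treating $\sigma$ and $\gamma$ as independent in Eq. (11), and writing $y=\Omega/\rho^2$, we have

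$$
\partial_\sigma K_{TX}=-y,\qquad 
\partial_\sigma K_{XX}=\frac{y(\sigma+y\lambda)}{\lambda+y\sigma},\qquad 
\partial_\gamma K_{XX}=\frac{\lambda\gamma}{\lambda\gamma+\Omega}.
$$

At threshold $y=1$ and $\partial_\sigma y=-2\sigma/\rho^2$. It follows that

$$
(K_2)_{TT}=\sigma_2,\qquad (K_2)_{TX}=-\sigma_2+\frac1{4\sigma},\qquad (K_2)_{XX}=\sigma_2-\frac{\zeta}{2\sigma},
$$

where

$$
\zeta=\frac{\sin\theta}{\sin\theta+\cos\theta}-\frac{\sin\theta\cos\theta}{1+\sqrt2\sin\theta}.
$$

Inserting these in Eq. (5), with $\sqrt\eta=\cos\theta$, we arrive at

$$
R^*=\frac1\rho\left[\frac{\cos2\theta}{4\cos^2\theta}+\frac{\xi(1-\zeta\xi)}{(1-\xi)^2}\right]. \tag{23}
$$

At $\theta=0$, Eq. (22) gives $\rho=1/(a_++a_-)$ and $\xi=a_-/a_+$, so $R^*=R_0$. As $\theta\to\pi/2$, the second term stays bounded, while the first tends to $-\infty$. This divergence accompanies the flattening of the lowest band, $\eta\to0$. Continuity gives our last result.

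**Result 4.** *If $a_+>(1+\sqrt2)a_-$, Raman dressing with recoil attains every $R^*\le R_0$ on resonance at zero magnetic field.*

Together with Result 3, this makes every real effective range accessible. At each such point, changing $\Omega$ sweeps $1/a$ through zero with nonzero slope, by Eq. (6).

For $^{173}$Yb, the bracket in Eq. (23) equals $+0.017$ at $\theta=55^\circ$ and $-0.017$ at $\theta=56^\circ$. The effective range vanishes in between, at

$$
\lambda a_+\approx1.04,\qquad \Omega\approx1.58\,\hbar^2/ma_+^2\approx h\times9.1\ \mathrm{kHz}.
$$

This momentum transfer is that of counter-propagating beams at about 610 nm. It is available at any shorter wavelength by tilting the beams. The Raman scheme creates no $ee$ pairs in a $ge$ collision.

*Final remarks.*—We have shown that inter-channel coupling controls the width of an OFR as well as its position. Recoil-free Raman dressing covers exactly $R^*\ge R_0$, and recoil supplies the rest of the real line.

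These statements are exact for the lossless zero-range model (1). The quoted numbers are evaluations of its closed formulas, and will be shifted by the finite range of the ytterbium potentials. Equation (11) assumes equal coupling magnitudes and midpoint tuning, while other settings are covered by Eq. (2) and Result 1.

With recoil, $R^*$ refers to pairs of zero total momentum, such as Cooper pairs. For moving pairs, the resonance position shifts at second order in the total momentum, and this shift need not be small. A vanishing effective range therefore does not by itself make a gas universal. How the two effects combine in the polaron and BCS–BEC problems of Ref. [3] remains open.
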